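\documentclass[amsmath,amssymb,aps,prb,twocolumn,10pt]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Delocalization by Sparse Tailoring of Anderson Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disorder tailoring builds a random potential around one chosen eigenstate, which then dictates the potential on every site.
We show that the disorder can instead be given beforehand.
Take a Hermitian Anderson lattice of any dimension, with uncorrelated base-$M$ on-site disorder of any strength, and any finite list of real energies.
Rewriting an arbitrarily small fraction of the site energies, by a rule of finite range, produces an exact extended state at each listed energy.
For any chosen $\alpha<2$ the rule also makes the second moment of a single-site excitation grow at least as $t^\alpha$, in every realization.
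In one dimension the localization length can be made to diverge with an independently chosen even exponent at each listed energy.
For a state at the lower spectral edge, or for weak disorder, the rewritten values can stay within the range of the original ones.
The derivation matches Bloch waves on the surfaces of large cells, and uses Gromov's waist inequality to meet the matching conditions with few changes.
\end{abstract}

\maketitle

\section{Introduction}

Uncorrelated disorder tends to confine waves~\cite{anderson}.
Two random site energies suffice to localize all states of a chain~\cite{ckm}, and the states near the lower spectral edge in every higher dimension~\cite{llz}.
Correlations can exempt isolated energies.
The random dimer chain has unscattered states, near which the localization length $\xi$ diverges with exponent $\nu=2$, and its wave packets spread with a second moment $m_2\sim t^{3/2}$~\cite{dwp,jss}.
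Kim, Ghosh and Flach recently proposed a general recipe for such exemptions~\cite{kgf}.
They choose a delocalized state and its energy, and solve the eigenvalue equation for the potential.
Their Hermitian example is a chain with $\nu=2/3$.

That recipe spends one unknown on each equation.
It therefore leaves no freedom to prescribe the disorder or a second state, and it does not say whether wave packets move.
In this work we obtain all three, with a real potential and unchanged hopping.
We first show that cells with matching Bloch waves can be arranged at will and give nearly ballistic spreading.
Next we show that random cells can be matched by changing a small fraction of their sites.
We apply this to weak disorder and to the spectral edge, then to arbitrary energies at arbitrary disorder strength, and finally to the exponents $\nu$ of a chain.

\section{Anderson lattices with matched cells}

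\subsection{General remarks}

Inverse constructions of extended states also appear in Refs.~\cite{rcr,makris}.
Long-range correlations suppress backscattering over energy windows, to finite order in weak disorder~\cite{ik,vanoni}.
Among short-range models, resonances of random trimers can be merged~\cite{gdk}.
Nodal impurities, which also randomize the hopping, give arbitrarily large even $\nu$ and spreading exponents approaching the ballistic one in a chain~\cite{wrf}; see Ref.~\cite{hwrf} for superdiffusion in higher dimensions.
Trimmed and mosaic models can be delocalized by waves that vanish on all random sites~\cite{es,nx}.
In each case the disorder is of a special kind.
Closer in spirit to our question is the anti-reflection structure of Ref.~\cite{horodynski}, which is designed for one given finite sample.
We know of no earlier result that delocalizes a given infinite Anderson lattice by sparse local changes.

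Several of our tools are borrowed.
Gluing cell ground states is used in the study of Lifshitz tails~\cite{kn}.
The effective mass bound in Sec.~\ref{sec:edge} is due to Kirsch and Simon~\cite{ks}.
The semigroup argument in Sec.~\ref{sec:closing} is of a type standard in control theory~\cite{js}, and the phase expansion in Sec.~\ref{sec:xi} follows Refs.~\cite{pf,jss}.

\subsection{Base-$M$ disorder and tailoring rules}

We consider the Hamiltonian
\begin{equation}
(H\psi)_n=\epsilon_n\psi_n-\sum_{n'\sim n}\psi_{n'},\qquad n\in\mathbb Z^d,
\end{equation}
where $n'\sim n$ denotes nearest neighbors.
The \emph{raw} disorder is independent from site to site.
It takes real values $h_1<\dots<h_M$, $M\ge2$, with positive weights $p_1,\dots,p_M$.

Divide the lattice into cells $Lj+\Lambda$, with $j\in\mathbb Z^d$ and $\Lambda=\{0,\dots,L-1\}^d$.
A real potential on one cell is called a pattern.
A \emph{rule} is a map from raw patterns to patterns, applied separately in each cell.
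Its \emph{cost} is the mean fraction of sites it changes.
The tailored potential takes finitely many values and is independent between cells.

We call a solution of $H\psi=E\psi$ \emph{extended} if its cell weights $\sum_{a\in\Lambda}|\psi_{Lj+a}|^2$ all lie between two positive constants.
Its participation number in a large box is then of the order of the volume.
Spreading from a site $n_0$ is measured by
\begin{equation}
m_2(t)=\sum_n|n-n_0|^2\,|\langle n|\ee^{-\ii Ht}|n_0\rangle|^2 .
\end{equation}

Fix any dimension $d\ge1$, any raw disorder, any $0<\eta<1$ and any $1<\alpha<2$.
Our main result is the following.

\emph{For any distinct real energies $E_1,\dots,E_r$ there is a rule of cost at most $\eta$ for which every realization has an extended state at each $E_i$ and obeys}
\begin{equation}
m_2(t)\ge c\,t^\alpha,\qquad t\ge t_0 .
\label{eq:main}
\end{equation}
\emph{Here $n_0$ is a suitable fixed position in any cell, and $c>0$ and $t_0$ do not depend on the realization.
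For $d=1$ and any positive integers $\kappa_1,\dots,\kappa_r$, the rule can be chosen so that in addition}
\begin{equation}
\xi(E)\simeq C_i\,|E-E_i|^{-2\kappa_i},\qquad E\to E_i,
\label{eq:main1d}
\end{equation}
\emph{with $0<C_i<\infty$.}

As usual, $1/\xi$ is the Lyapunov exponent per site.
The proof is completed in Sec.~\ref{sec:energies} for $d\ge2$ and in Sec.~\ref{sec:exponents} for $d=1$.
Sections~\ref{sec:weak} and~\ref{sec:edge} give two versions in which all site energies remain in $[h_1,h_M]$.

\subsection{Delocalization from matched cells}
\label{sec:match}

Repeat a pattern $v$ periodically.
Its Bloch waves are $\psi_{Lj+a}=\ee^{\ii k\cdot j}u_{v,a}(k)$, where $u_v(k)$ is an eigenvector of a Hermitian matrix $H_v(k)$ of size $L^d$.
Suppose that the eigenvalue $\cE_v(k)$ is simple at $k=k^0$, and that its eigenvector is nonzero on a site $a_0$.
Normalize $u_{v,a_0}=1$.
Then $\cE_v(k)$ and $u_v(k)$ are locally analytic in $k$ and $v$.

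Let $\partial\Lambda$ be the set of sites of $\Lambda$ with a neighbor outside $\Lambda$.
The \emph{surface data} of order $m$ consist of $k^0$ and of all $k$-derivatives of order $0,\dots,m-1$, at $k^0$, of
\begin{equation}
\cE_v(k)\quad\text{and}\quad u_{v,a}(k),\ \ a\in\partial\Lambda .
\end{equation}
They comprise at most
\begin{equation}
d+m^d(1+4dL^{d-1})\le 6dm^dL^{d-1}
\label{eq:count}
\end{equation}
real numbers.
A finite set of patterns is \emph{matched} to order $m$ if its members have the same surface data.

Put an arbitrary member $v_j$ of a matched set in each cell $j$, and define
\begin{equation}
\psi^k_{Lj+a}=\ee^{\ii k\cdot j}u_{v_j,a}(k).
\end{equation}
Let $\cE(k)$ be the band of one fixed member.
Subtracting the Bloch equation of $v_j$ gives
\begin{align}
&[(H-\cE)\psi^k]_{Lj+a}=\ee^{\ii k\cdot j}\Big[(\cE_{v_j}-\cE)\,u_{v_j,a}\nonumber\\
&\qquad\quad-\sum\ee^{\ii k\cdot(j'-j)}\big(u_{v_{j'},a'}-u_{v_j,a'}\big)\Big].
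\label{eq:residual}
\end{align}
The sum runs over the neighbors $Lj'+a'$ of $Lj+a$ in other cells, so $a'\in\partial\Lambda$.
The square bracket on the right is one of finitely many analytic functions of $k$, each of size $O(|k-k^0|^m)$.
In particular, for $m\ge1$, \emph{$\psi^{k^0}$ is an exact extended state of every arrangement}, at the energy $\cE(k^0)$.

\subsection{Wave packet spreading}
\label{sec:spread}

We now derive Eq.~\eqref{eq:main} for every arrangement of patterns matched to an order
\begin{equation}
m>\frac d2+\frac{d+2}{2-\alpha}.
\label{eq:m}
\end{equation}
With $\partial_1=\partial/\partial k_1$, we assume that at $k^0$
\begin{equation}
\partial_1\cE\ne0,\quad\text{or}\quad\nabla\cE=0\ \text{ and }\ \partial_1^2\cE\neq0 .
\label{eq:band}
\end{equation}
The starting site may be any $n_0$ with $\psi^{k^0}_{n_0}\ne0$, such as the position $a_0$ in any cell.
We translate it into the cell $j=0$.

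For a large final time $t$ put $\delta=t^{-(2-\alpha)/(d+2)}$.
Then $t\delta^2\ge t^{1/3}$, and $t\delta^m=o(\delta^{d/2})$ by Eq.~\eqref{eq:m}.
Take a smooth nonzero function $\chi(q)\ge0$ supported in a small ball around $(1,0,\dots,0)$.
By Eq.~\eqref{eq:band} there is $c_1>0$ such that, for small $\delta$,
\begin{equation}
|\partial_1\cE(k^0+\delta q)|\ge2c_1\delta
\label{eq:speed}
\end{equation}
on this ball.
Form the trial packet
\begin{equation}
\Phi(t')=\delta^{-d/2}\!\int\chi\Big(\frac{k-k^0}{\delta}\Big)\ee^{-\ii\cE(k)t'}\psi^k\,d^dk .
\label{eq:packet}
\end{equation}

Apply Parseval's identity in $j$ separately to each of the finitely many functions $u_{v,a}$, and to each bracket in Eq.~\eqref{eq:residual}.
Summing the results gives
\begin{equation}
\|\Phi(t')\|\le C,\qquad\|(H-\ii\partial_{t'})\Phi(t')\|\le C\delta^m ,
\end{equation}
uniformly in $t'$ and in the arrangement.
The overlap of $\Phi(t')$ with $\ee^{-\ii Ht'}|n_0\rangle$ thus changes at a rate of at most $C\delta^m$.
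Its initial modulus is $\delta^{d/2}\big(|\psi^{k^0}_{n_0}|\int\chi+o(1)\big)$.
Hence
\begin{equation}
|\langle\Phi(t)|\ee^{-\ii Ht}|n_0\rangle|\ge c_2\delta^{d/2}.
\label{eq:overlap}
\end{equation}

It remains to locate $\Phi(t)$.
Substitute $k=k^0+\delta q$ in Eq.~\eqref{eq:packet}.
In cell $j$ the integrand has the phase $\delta\,q\cdot j-t\cE(k^0+\delta q)$.
For $|j|\le c_1\delta t$ the $q_1$-derivative of this phase has modulus at least $c_1t\delta^2$, by Eq.~\eqref{eq:speed}.
The higher derivatives are $O(t\delta^2)$.
Each integration by parts in $q_1$ therefore gains a factor $O(t^{-1/3})$, and the norm of $\Phi(t)$ on these cells decays faster than any power of $t$.

The overlap~\eqref{eq:overlap} must then come from the cells with $|j|>c_1\delta t$.
By the Cauchy--Schwarz inequality the particle is there with probability at least $c_3\delta^d$.
It follows that $m_2(t)\ge c\,\delta^{d+2}t^2=c\,t^\alpha$.
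No average over time or disorder was needed.

\subsection{Matching at small cost}
\label{sec:waist}

A cell has $L^d$ site energies but only $O(L^{d-1})$ surface data.
This count suggests that matched sets exist.
We need much more, namely one matched set that is close to almost all raw patterns.

We use Gromov's Gaussian waist theorem~\cite{gromov,klartag}.
Let $\gamma_N$ be the standard Gaussian measure on $\mathbb R^N$, and let $J\le N$.
The theorem states that every continuous map $f:\mathbb R^N\to\mathbb R^J$ has a level set $Y$ with
\begin{equation}
\gamma_N\{g:{\rm dist}(g,Y)\le\rho\}\ge\gamma_J\{g:|g|\le\rho\}
\end{equation}
for all $\rho>0$.
Integration over $\rho$ gives
\begin{equation}
\langle{\rm dist}(g,Y)^2\rangle\le J .
\label{eq:waist}
\end{equation}
Only continuity of $f$ is required.
This matters because surface data can be extremely sensitive to the potential.

We need the following consequence.
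\emph{Let $\sigma_1,\dots,\sigma_N$ be independent, identically distributed variables with at most $K$ values in a path-connected set $X$.
Let $D:X^N\to\mathbb R^J$ be continuous, with}
\begin{equation}
J\le\frac{\eta^3N}{32K^2}.
\label{eq:budget}
\end{equation}
\emph{Then every sequence $\sigma$ can be replaced by a sequence $\sigma'\in X^N$ so that $D(\sigma')$ is the same for all $\sigma$, and on average at most $\eta N$ entries are changed.}

To see this, cut the real line into at most $K$ intervals whose Gaussian measures are the probabilities of the values.
The interval containing $g_n$ then determines a variable distributed as $\sigma_n$.
Put $\varepsilon=\eta/4K$.
Since $X$ is path connected, there is a continuous $\varphi:\mathbb R\to X$ that takes the assigned value on each interval, except within distance $\varepsilon$ of the cuts.

Apply Eq.~\eqref{eq:waist} to $f(g)=D(\varphi(g_1),\dots,\varphi(g_N))$, and let $g'\in Y$ be nearest to $g$.
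If $\varphi(g'_n)\ne\sigma_n$, then either $g_n$ lies within $2\varepsilon$ of a cut, or $|g_n-g_n'|>\varepsilon$.
The mean number of such $n$ is at most
\begin{equation}
2K\varepsilon N+J/\varepsilon^2\le\eta N .
\end{equation}
Finally, for each $\sigma$ choose a point $\sigma'$ of the level set $D=f(Y)$ that differs from $\sigma$ in as few entries as possible.
This choice depends only on $\sigma$ and does at least as well.

\subsection{Weak disorder}
\label{sec:weak}

Fix $m$ by Eq.~\eqref{eq:m}.
Choose $L$ so large that Eq.~\eqref{eq:budget} holds with $N=L^d$, $K=M$ and $J=6rdm^dL^{d-1}$.

The clean lattice has the plane waves $\ee^{\ii s(n_1+\dots+n_d)}$, $0<s<\pi$, with energy $-2d\cos s$ and Bloch vector $Ls(1,\dots,1)$.
The other eigenvalues at that Bloch vector differ from this energy by
\begin{equation}
2\,{\rm Re}\Big[\ee^{\ii s}\Big(d-\sum_{\mu=1}^d\ee^{2\pi\ii l_\mu/L}\Big)\Big],\qquad l\in\Lambda,\ l\ne0 .
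\end{equation}
Each difference vanishes for at most one $s$.
Apart from finitely many exceptions, every energy in $(-2d,2d)$ therefore lies on a simple band, with $\partial_1\cE=2\sin(s)/L\neq0$.

Take $E_1,\dots,E_r$ among these energies.
For small $v$, the implicit function theorem lets us adjust the first component of each Bloch vector, continuously in $v$, so that $\cE_v=E_i$.
If all raw values are small enough, the surface data of the $r$ bands form a continuous map on $[h_1,h_M]^N$.
Section~\ref{sec:waist} gives a rule of cost at most $\eta$ whose outputs are matched at all $r$ energies.

Thus \emph{for sufficiently weak disorder we obtain the $r$ extended states and Eq.~\eqref{eq:main} with all site energies in $[h_1,h_M]$}.
The moduli $|\psi_n|$ tend to $1$ uniformly as the disorder strength tends to zero, and every starting site $n_0$ is allowed.

\subsection{The spectral edge}
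\label{sec:edge}

At strong disorder bands may cross, and continuity is in general lost.
The lowest band at $k^0=0$ is an exception.
By the Perron--Frobenius theorem it is simple, with a positive eigenvector $u$, for every real pattern.
Its surface data are continuous on all of $\mathbb R^{L^d}$.

To check Eq.~\eqref{eq:band}, extend $u$ periodically and write a Bloch trial function as $u_nf_n$.
Per cell one has
\begin{equation}
\langle uf|H_v(k)-\cE_v(0)|uf\rangle=\sum_{\rm bonds}u_nu_{n'}|f_n-f_{n'}|^2 .
\label{eq:gs}
\end{equation}
Comparison with the clean lattice gives, for small $k$,
\begin{equation}
\cE_v(k)-\cE_v(0)\ge\Big(\frac{\min u}{\max u}\Big)^2\sum_\mu\Big(2-2\cos\frac{k_\mu}L\Big).
\end{equation}
So $\nabla\cE_v(0)=0$ and $\partial_1^2\cE_v(0)>0$.

We apply Sec.~\ref{sec:waist} with $X=[h_1,h_M]$ and large $L$.
\emph{At any disorder strength there is a rule of cost at most $\eta$, with values in $[h_1,h_M]$, for which every realization has a positive extended state and obeys Eq.~\eqref{eq:main} for every $n_0$.}
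The energy of this state is the bottom of the spectrum.
Indeed, the energy of a bounded solution belongs to the spectrum, and the infinite-lattice form of Eq.~\eqref{eq:gs} excludes spectrum below it.

\section{Energies for tailoring}
\label{sec:energies}

Now let $d\ge2$, and let both the energies and the disorder strength be arbitrary.
We need a path-connected supply of patterns on which no resonance passes through any $E_i$.

\subsection{Gapped blocks}

Consider a cubic block of side $\ell$ with open boundaries.
Call a pattern on it \emph{gapped} if none of the $E_i$ is an eigenvalue.
This is an open condition.
We show that \emph{for large $\ell$ there is a rule on blocks, of cost at most $2\eta+2/\ell$, whose outputs lie in one compact, path-connected set $X$ of gapped patterns}.

Split the block into layers perpendicular to the first axis.
The last $\lceil\eta\ell\rceil$ layers form a reservoir, and the others form the core.
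Add a constant $\lambda$ to the raw potential on the first layer.
The core determinant $\det(H_{\rm core}-E_i)$ is a polynomial in $\lambda$, and it is nonzero at $\lambda=\ii$.
Indeed, taking the imaginary part of the quadratic form shows that a null vector would vanish on the first layer.
The eigenvalue equation would then make it vanish on each further layer.
We can therefore fix one real $\lambda$ that makes all of the finitely many raw cores gapped.

Let $\mathcal N_i(v)$ count the eigenvalues below $E_i$ of the shifted core $v$.
Let $\bar{\mathcal N}_i$ be the integer part of its mean, and put $Q=\lceil\ell^{3d/4}\rceil$.
Call $v$ \emph{typical} if $|\mathcal N_i(v)-\bar{\mathcal N}_i|\le Q$ for all $i$.
Changing one site changes $\mathcal N_i$ by at most one.
The bounded differences inequality~\cite{mcdiarmid} therefore gives
\begin{equation}
{\rm Prob}(v\text{ not typical})\le2r\,\ee^{-2(Q-1)^2/\ell^d}.
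\label{eq:typical}
\end{equation}

For each $i$, reserve an ordered list of $2Q$ reservoir sites, called wells.
For large $\ell$ all wells can be chosen distinct, and adjacent neither to each other nor to the core.
The other reservoir sites receive a large potential $U$.
As $U\to\infty$, the bounded part of the block spectrum tends to the core spectrum together with the well potentials.
The convergence is uniform for bounded core and well potentials.

Fix $\Delta>0$ smaller than half of any spacing between the $E_i$.
Complete a typical core $v$ to a block pattern $\hat v$ by placing the first
\begin{equation}
Q+\bar{\mathcal N}_i-\mathcal N_i(v)
\label{eq:wells}
\end{equation}
wells of list $i$ at $E_i-\Delta$, and the others at $E_i+\Delta$.
For large $U$ the pattern $\hat v$ is gapped, and the wells compensate the fluctuations of the level counts.

\subsection{Avoided crossings}

Let two typical cores $v,v'$ differ only at a site $n$, with $v_n<v'_n$.
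We join $\hat v$ to $\hat v'$ by a gapped path, for all sufficiently large $U$.

Raise the potential $x$ at $n$ continuously.
The core determinant at $E_i$ is affine in $x$ and nonzero at both ends, so it vanishes at most once.
If it vanishes, at $x=x_i$, its slope is nonzero, so the core without $n$ has no eigenvalue $E_i$.
Eliminating the other core sites leaves the Schur complement $x-x_i$.
Hence $\mathcal N_i$ drops by exactly one, and Eq.~\eqref{eq:wells} requires us to lower one further well $a$ of list $i$.

We may assume that the points $x_i$ are distinct.
They are rational functions of the other core potentials, and tend to the distinct values $E_i$ when those potentials are large.
An arbitrarily small perturbation, undone at the end of the path, separates them.

Away from small disjoint intervals $[x_i-\varepsilon,x_i+\varepsilon]$ we keep the wells fixed, and the block stays gapped for large $U$.
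Inside such an interval we also vary the potential $y$ of the well $a$.
For large $U$, the block without $n$ and $a$ has a resolvent $G$ at $E_i$.
Eliminating those remaining sites shows that $E_i$ is a block eigenvalue exactly when
\begin{equation}
(x-x_*)(y-y_*)=g^2,\qquad g=\sum_{n'\sim n}\sum_{a'\sim a}G_{n'a'} .
\label{eq:avoid}
\end{equation}
Here $x_*,y_*,g$ do not depend on $x,y$, and $(x_*,y_*)\to(x_i,E_i)$ as $U\to\infty$.

The coupling $g$ is a rational function of the remaining potentials.
When these are all large and positive, the expansion of $G$ in lattice paths gives $g>0$, because the block is connected.
Another arbitrarily small temporary perturbation therefore ensures $g\ne0$.

Now move $(x,y)$ along the two straight segments
\begin{equation}
(x_i-\varepsilon,E_i+\Delta)\to(x_*,y_*)\to(x_i+\varepsilon,E_i-\Delta).
\end{equation}
The left side of Eq.~\eqref{eq:avoid} is never positive on them, so $E_i$ is never an eigenvalue.
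The rising core level and the falling well level avoid each other.
For large $U$ the other target energies also stay out of the spectrum.
This completes the path.
There are finitely many pairs $v,v'$, so one finite $U$ serves for all.

Next take two independent raw cores, and turn one into the other site by site in a fixed order.
Each intermediate core has the raw distribution.
By Eq.~\eqref{eq:typical}, for large $\ell$ they are all typical with probability at least $1-\eta$.
Consequently there is a fixed typical core $v^*$ to which a raw core is linked in this way with probability at least $1-\eta$.

The block rule outputs $\hat v$ for a linked core and $\hat v^*$ otherwise.
It rewrites the reservoir, the first layer and the unlinked blocks, which costs at most $2\eta+2/\ell$.
The union of the finitely many connecting paths is the required set $X$.

\subsection{Prescribed energies}

Build a cell from $N=[L/(\ell+3)]^d$ blocks, separated periodically by walls three sites thick.
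Apply the block rule in each block.
Its outputs are independent and take at most $K=M^{\ell^d}$ values.
Fix $m$ by Eq.~\eqref{eq:m} and put $J=6rdm^dL^{d-1}$.
With $\ell$ fixed, Eq.~\eqref{eq:budget} holds for large $L$.
We fix such an $L$.

Choose $r$ different walls perpendicular to the second axis.
In the middle layer of each, take one line of sites parallel to the first axis.
Give line $i$ the constant potential $E_i+2\cos s_i$, with $0<s_i<\pi$.
All other wall sites receive a large potential $U'$.

At $U'=\infty$ the blocks and lines decouple.
At the Bloch vector $(Ls_i,0,\dots,0)$ the lines have the eigenvalues
\begin{equation}
E_{i'}+2\cos s_{i'}-2\cos(s_i+2\pi l/L),
\end{equation}
where $1\le i'\le r$ and $0\le l<L$.
Choose the $s_i$ generically, so that this equals $E_i$ only for $i'=i$ and $l=0$.
The block spectra keep a uniform distance from $E_i$, since $X$ is compact and gapped.
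Thus $E_i$ is a simple, isolated eigenvalue with nonzero slope $\partial_1\cE$.

By the Schur complement formula, the resolvent of $H_v(k)$ tends to the decoupled resolvent as $U'\to\infty$.
The convergence is uniform on a small circle around $E_i$, in a small complex neighborhood of the Bloch vector, and over all block patterns in $X^N$.
For one large finite $U'$ the band therefore stays simple and keeps a nonzero slope.
Its eigenvector stays nonzero on line $i$, where we place $a_0$.
Adjusting $k_1$ restores $\cE_v=E_i$ exactly, with $k_1$ continuous on $X^N$.

The surface data of the $r$ bands now form a continuous map $X^N\to\mathbb R^J$.
Section~\ref{sec:waist} matches all cells by changing on average at most a fraction $\eta$ of the blocks.
Sections~\ref{sec:match} and~\ref{sec:spread} then give the extended states and Eq.~\eqref{eq:main}.
The total cost, including the walls, is at most $3\eta+(3d+2)/\ell$.
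Starting from $\eta/4$ and taking $\ell$ large proves the main result for $d\ge2$.

The walls have finite height, so waves on the lines do reach the random blocks.
The walls serve to secure continuity.
The exact cancellation of scattering comes from the matching step.

\section{Exponents for tailoring}
\label{sec:exponents}

\subsection{Closing words}
\label{sec:closing}

For $d=1$ we call a finite sequence of site energies a word.
Its transfer matrix $T_w(E)$ is the product of the matrices
\begin{equation}
A(\epsilon)=\begin{pmatrix}\epsilon-E&-1\\1&0\end{pmatrix},
\end{equation}
ordered so that $T_{ww'}=T_{w'}T_w$.
Let $S_+$ and $S_-$ have a single entry $1$ in the upper right and lower left corner, respectively.
Then
\begin{equation}
\begin{split}
A(\epsilon)A(0)^{-1}&=1+\epsilon S_+,\\
A(0)^{-1}A(\epsilon)&=1-\epsilon S_-,\\
A(0)&=(1-ES_+)(S_--S_+).
\end{split}
\label{eq:shears}
\end{equation}

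Let $R$ be the ring of real polynomials in $E$ modulo $\prod_i(E-E_i)^m$.
The class of $T_w$ in the Lie group $SL_2(R)$ records its first $m$ Taylor coefficients at each $E_i$.
We call this class the \emph{jet} of $w$.
Let $V_w$ be the real span of the matrices $T_w^{-1}\partial T_w/\partial\epsilon_n$ over the sites of $w$.
Call $w$ \emph{regular} if $V_w$ contains all traceless matrices over $R$.
By the implicit function theorem, small changes of a regular word then produce all nearby jets.

Regular words exist.
The product rule gives
\begin{equation}
V_{ww'}=V_w+T_w^{-1}V_{w'}T_w .
\label{eq:V}
\end{equation}
Choose $w$ so that $V=V_w$ has maximal dimension.
Then $V_{w'}\subset T_wVT_w^{-1}$ for all $w'$.
The choice $w'=w$ shows $T_wVT_w^{-1}=V$, so $V$ contains every $V_{w'}$.
Applying this to a single site followed by $w$ shows that $V$ is invariant under conjugation by every $A(\epsilon)$.
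By Eq.~\eqref{eq:shears} it is invariant under conjugation by all constant matrices in $SL_2(\mathbb R)$, and by $1-ES_+$.

The adjoint representation of $SL_2(\mathbb R)$ is absolutely irreducible.
Hence $V$ consists of all traceless matrices with entries in some real subspace $I\subset R$.
A single site gives $S_-\in V$, so $1\in I$.
For $f\in I$, conjugating $fS_-$ by $1-ES_+$ produces the diagonal entries $\mp Ef$.
So $EI\subset I$ and $I=R$, which means that $w$ is regular.

By Eq.~\eqref{eq:V}, any word containing a regular word is regular.
Failure of regularity is an algebraic condition, so regular words are dense among the words of each sufficiently large length.

We next show that \emph{regular words of bounded length realize every tuple $(T_w(E_1),\dots,T_w(E_r))$ in $SL_2(\mathbb R)^r$}.
For the word $(U,y_1,U,y_2,\dots,U,y_r)$,
\begin{equation}
U^{-r}\,{\rm tr}\,T_w(E)=\prod_{l=1}^r(y_l-E)+O(1/U)
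\end{equation}
is a polynomial in $1/U$, $y$ and $E$.
For large $U$ the implicit function theorem gives $y_l$ near $E_l$ for which the trace vanishes at all $E_i$.
The same holds for an odd number of repetitions of this word.
Perturbing a long repetition gives a regular word with $|{\rm tr}\,T_w(E_i)|<2$ for all $i$.

Its tuple $\tau$ is an interior point of the semigroup of realizable tuples, and lies in a compact subgroup.
Some power $\tau^{-n}$, $n\ge1$, is close enough to $\tau$ to be an interior point too.
The identity $\tau^n\tau^{-n}$ is then interior.
Since $SL_2(\mathbb R)^r$ is connected, the semigroup is the whole group.

In particular, a fixed word realizes $A(0)^{-1}$ at all $E_i$.
By Eq.~\eqref{eq:shears}, words of fixed length realize the simultaneous shear $1+\epsilon S_+$ for every real $\epsilon$.
Take its group commutator with the fixed tuple that is ${\rm diag}(2,1/2)$ at $E_i$ and $1$ elsewhere.
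The result is $1+3\epsilon S_+$ at $E_i$ and $1$ elsewhere.
Lower shears are obtained in the same way.
Every matrix in $SL_2(\mathbb R)$ is a product of at most four shears, so the length is bounded.
Including one fixed regular word, and compensating its tuple, makes the result regular.

\subsection{Localization length}
\label{sec:xi}

Append one auxiliary energy to the list, with an integer $\kappa$ exceeding the right side of Eq.~\eqref{eq:m}.
We count it among the $r$ energies, and take the jet order $m$ larger than all $\kappa_i$.

The jet of a word of $N$ sites is a continuous function with $4rm$ real components.
For large $N$, Sec.~\ref{sec:waist} gives all raw words one common jet at cost at most $\eta/2$.
Complete the cell by a regular word $w_0$, chosen so that the cell matrix at every $E_i$ is the rotation by $\pi/3$.
The length of $w_0$ is bounded independently of $N$, so the total cost is below $\eta$ for large $N$.

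Let $T_0(E)$ be the matrix of one such cell.
By regularity, for small $\varepsilon\ne0$ there is a word $w_1$ near $w_0$ that multiplies the cell jet at each $E_i$ on the right by $1+\varepsilon(E-E_i)^{\kappa_i}S_+$.
Our rule uses $w_1$ if the first raw value in the cell is $h_1$, and $w_0$ otherwise.
With $x=E-E_i$ and $\kappa=\kappa_i$, the independent cell matrices are
\begin{equation}
T=T_0(E)(1+\varepsilon\sigma x^\kappa S_+)+O(x^{\kappa+1}),
\label{eq:cell}
\end{equation}
where $\sigma=1$ with probability $p_1$ and $\sigma=0$ otherwise.

In one dimension the band is given by ${\rm tr}\,T(\cE)=2\cos k$.
At $k^0=\pi/3$ it is simple and has nonzero slope, by Floquet theory.
The two surface amplitudes are given by the eigenvector of $T$ with eigenvalue $\ee^{\ii k}$.
Equation~\eqref{eq:cell} therefore shows that the cells are matched to order $\kappa_i$ at $E_i$.
This gives all the extended states, and the auxiliary energy gives Eq.~\eqref{eq:main}.

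To compute $\xi$, change basis analytically in $E$, starting from the identity at $E_i$, so that $T_0(E)$ is a rotation by $\theta(E)$.
Write real two-component vectors as complex numbers $\zeta$, and put $z=\bar\zeta/\zeta$.
A cell acts as $\zeta\mapsto a\zeta(1+\beta z)$, with $|a|^2(1-|\beta|^2)=1$ and
\begin{equation}
a=\ee^{\ii\theta}+O(x^\kappa),\qquad\beta=\tfrac{\ii}2\varepsilon\sigma x^\kappa+O(x^{\kappa+1}).
\end{equation}
The new direction is
\begin{equation}
z'=\frac{\bar a}{a}\,(z+\bar\beta-\beta z^2)+O(x^{2\kappa}).
\label{eq:z}
\end{equation}
By Furstenberg's formula~\cite{fk} there is a stationary distribution of $z$, independent of the next cell, for which
\begin{equation}
L/\xi=\langle\ln|a(1+\beta z)|\rangle .
\label{eq:furst}
\end{equation}

Put $\omega=\ee^{-2\ii\theta}$.
Near $E_i$ both $\omega$ and $\omega^2$ stay away from $1$.
Averaging Eq.~\eqref{eq:z} and its square therefore shows that $\langle z\rangle$ and $\langle z^2\rangle$ are $O(x^\kappa)$.
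Inserting this back gives
\begin{equation}
\langle z\rangle=\frac{\omega}{1-\omega}\langle\bar\beta\rangle+O(x^{2\kappa}).
\end{equation}
We expand Eq.~\eqref{eq:furst} to second order in $\beta$ and use ${\rm Re}[\omega/(1-\omega)]=-1/2$:
\begin{align}
\frac L\xi&=\frac12\big(\langle|\beta|^2\rangle-|\langle\beta\rangle|^2\big)+O(x^{3\kappa})\nonumber\\
&=\frac{\varepsilon^2p_1(1-p_1)}8\,x^{2\kappa}\,[1+O(x)].
\end{align}
This is Eq.~\eqref{eq:main1d}, and it completes the proof of the main result.

\section{In place of conclusions: extensions and limits}

\subsection{Other disorder fields}

A bounded continuous distribution becomes base-$M$ disorder after rounding to precision $\eta$.
The main result therefore holds for it too, with changes larger than $\eta$ confined to a fraction $\eta$ of the sites.

Section~\ref{sec:edge} also allows independent random hoppings with finitely many positive values.
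Reset the bonds between cells to $1$, which affects a fraction $1/L$ of all bonds.
Treat each site together with its $d$ forward bonds as one variable in Sec.~\ref{sec:waist}.
The Perron--Frobenius argument and Eq.~\eqref{eq:residual} are unchanged, and Eq.~\eqref{eq:gs} acquires positive bond weights.

\subsection{What is not shown}

Unlike Ref.~\cite{kgf}, we prescribe the energies of the states but not their shapes.
Their modulus may vary strongly within a cell, and in Sec.~\ref{sec:energies} their weight is concentrated on the lines.
The waist theorem proves that a rule exists but gives no efficient way to compute it.
We have not bounded the wall heights, the time $t_0$ or the constant $c$, which may be very small at strong disorder.

Equation~\eqref{eq:main} is carried by a fraction of the packet that may decay as a small power of $t$.
It excludes dynamical localization, but it does not imply absolutely continuous spectrum.
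Within these limits, any uncorrelated base-$M$ Anderson lattice differs on an arbitrarily small fraction of its sites from one with nearly ballistic spreading.

\end{document}
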